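# Sharp distribution-free regression rates for strongly mixing random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krebs proved an oracle inequality for hard-thresholded orthogonal series regression from $n$ strongly mixing observations on $\mathbb Z^N$. Its remainder grows with the size of the dictionary and has effective sample size $n^{1/(N+1)}$. For the same estimator, under weaker assumptions, we restore the sample size $n$ up to logarithms. For Haar wavelets we remove the remainder altogether. We then determine the exact minimax rate for smoothness $r$, dimension $d$, mixing exponent $\theta$ and an arbitrary unknown design with $\gamma$ moments:
$$n^{-2r/(2r+d)}+n^{-1/(1+N/\theta+d/\gamma)}.$$
One estimator attains this rate, with no logarithmic loss, without knowing $r$, $\theta$ or $\gamma$.

## 1. Setting and previous results

Let $I\subset\mathbb Z^N$ be any set of $n\ge3$ sites. We observe $(X_s,Y_s)\in\mathbb R^d\times\mathbb R$, where
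$$Y_s=m(X_s)+\varsigma(X_s)\varepsilon_s,\qquad s\in I.$$
Each $X_s$ has the unknown law $\mu$. The field $\varepsilon$ is centred and independent of the field $X$. We assume $|m|\le L$ and, after rescaling $\varepsilon$, $|\varsigma|\le1$. Stationarity is not assumed.

Let $\mu_n$ be the empirical law of the $X_s$. Write $\|\cdot\|$ and $\|\cdot\|_n$ for the norms of $L^2(\mu)$ and $L^2(\mu_n)$, and $\nu h=\int h\,d\nu$. For vectors, $|\cdot|$ is the maximum norm and $|\cdot|_2$ the Euclidean norm. Constants $c,C$ depend only on $N,d,L$ and the parameters in the hypotheses. They never depend on $n$, $I$, $\mu$, $m$ or the dictionary.

**The estimator of Krebs [13].** Orthonormalize a dictionary $g_1,\dots,g_K\in L^2(\mu)$ in $L^2(\mu_n)$ by Gram–Schmidt, dropping null vectors. Call the result $(f_j)$ and put
$$\hat a_j=\frac1n\sum_s f_j(X_s)Y_s,\qquad m_\lambda=\sum_{|\hat a_j|>\lambda}\hat a_jf_j .$$
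The estimator $\hat m_\lambda$ is $m_\lambda$ truncated to $[-L,L]$. Its risk $\mathcal R=\mathbb E\|\hat m_\lambda-m\|^2$ is compared with
$$\mathcal O=\min_{1\le u\le K}\Big\{\lambda^2u+\inf_{f\in\operatorname{span}(g_1,\dots,g_u)}\|f-m\|^2\Big\}.$$

In the *Haar case*, the domain is a finite union of dyadic cubes of side $2^{-j_0}$, divided into $K$ cells of side $2^{-j_1}$. The dictionary spans the space $\mathcal F$ of functions that are constant on cells and vanish outside the domain. Each $f_j\in\mathcal F$ vanishes off a dyadic cube and is constant on its $2^d$ children. Here
$$\mathcal O=\min_\pi\Big\{\lambda^2|\pi|+\inf_{f\in\mathcal F_\pi}\|f-m\|^2\Big\},$$
where $\pi$ ranges over the dyadic partitions of the domain with levels between $j_0$ and $j_1$. The space $\mathcal F_\pi\subset\mathcal F$ consists of the functions constant on the cubes of $\pi$. It is spanned in $L^2(\mu_n)$ by at most $|\pi|$ of the $f_j$ [13, Lemma 5.1].

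**Random fields.** The main theorem of [13], Theorem 3.2, assumes exponential $\alpha$-mixing between arbitrary sets of sites, error tails of order $e^{-cz^\tau}$, and a box $I$ with comparable sides. It states
$$\mathcal R\le4\mathcal O+C\,\frac{K^{1+2/\tau}(\log n)^{N(3+4/\tau)}}{n^{1/(N+1)}}. \tag{1}$$

For $\lambda=0$, Krebs [14] obtains $8\mathcal O+CK(\log n)n^{-1/(2N)}$ under the same mixing condition. He obtains $16\mathcal O+CK(\log n)^{N+2}/n$ under exponential $\beta$-mixing between arbitrary sets, together with bounded pairwise density ratios. As he notes, that $\beta$-mixing condition forces a stationary field to be finitely dependent. Li [16] obtains nearly optimal rates when the design has a known positive density.

**Independent data.** The benchmark is Stone's rate $n^{-2r/(2r+d)}$ [19]. Kohler [11] attains it up to a logarithm with design-adapted Haar wavelets. Kohler, Krzyżak and Walk [12] attain it for unbounded designs under a moment condition.

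**Time series.**

- Adaptive rates under conditions on the design density appear in [1] and, for pointwise risk, in [4].
- Kengne and Wade [9] obtain Stone's rate up to logarithms under exponential $\alpha$-mixing.
- Under $\beta$-mixing, blocking gives distribution-free upper bounds with a reduced sample size [21, 2].
- Ziemann et al. [22] avoid this reduction under a norm-equivalence condition on the function class.
- Deb and Mukherjee [6] show that independent-data rates can survive slow $\beta$-mixing for rich classes. Their localized bounds also use $\rho$-mixing.

To my knowledge, the exact distribution-free minimax rate under polynomial mixing was not known, even for $N=1$.

## 2. Results

Let $\alpha(\mathcal A,\mathcal B)=\sup_{A\in\mathcal A,B\in\mathcal B}|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|$. Let $\beta$ be the total variation distance between the joint law and the product law. Let $\mathcal P_{s,k}$ be generated by the $X_t$ with $t$ lexicographically before $s$ and $|t-s|\ge k$.

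Fix $c_0\ge1$ and $c_1>0$. Each upper bound uses one of the following design conditions, required for all $s\ne t$ and $k\ge1$.

- **(A)** $\alpha(\sigma(X_s),\mathcal P_{s,k})\le c_0e^{-c_1k}$.
- **(P$_\theta$)** $\theta>N$ and $\alpha(\sigma(X_s),\sigma(X_t))\le c_0|s-t|^{-\theta}$. This constrains only pairs of sites.
- **(B$_\theta$)** $\theta>0$ and $\beta(\sigma(X_s),\mathcal P_{s,k})\le c_0k^{-\theta}$. This allows long-range dependence.

The noise conditions are as follows.

- **(E2)** $\sup_s\sum_t|\operatorname{Cov}(\varepsilon_s,\varepsilon_t)|\le\sigma^2$, where $\sigma>0$.
- **(E4)** (E2) holds, and the fourth cumulants exist and satisfy $\sup_{s,t}\sum_{u,v}|\operatorname{cum}(\varepsilon_s,\varepsilon_t,\varepsilon_u,\varepsilon_v)|\le\sigma^4$.
- **(E$\tau$)** The field $\varepsilon$ satisfies (A), and $\mathbb P(|\varepsilon_s|>z)\le c_0e^{-c_1z^\tau}$ for all $z\ge0$, where $\tau>0$.

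The hypotheses of [13], where the mixing bound is applied to both $X$ and $\varepsilon$, imply (A), every (P$_\theta$), and all three noise conditions, with suitable constants. For (E2) and (E4), use Davydov's inequality $|\operatorname{Cov}(U,V)|\le C\alpha^{1/2}\|U\|_4\|V\|_4$. Four sites of diameter $h>0$ split into two groups at distance at least $h/3$. Factorizing every moment across this split turns the cumulant into zero, at a cost of at most $Ce^{-ch}$.

Throughout, put
$$b=\frac{\theta}{\theta+N},\qquad \kappa=\Big(1+\frac N\theta+\frac d\gamma\Big)^{-1}.$$

**Theorem 1 (the original estimator).**

(a) Under (A) and (E2), for every dictionary and every $\lambda\ge0$,
$$\mathcal R\le2\mathcal O+C\,\frac{K\log(2K)(\log n)^N}{n}.$$

(b) In the Haar case, under (E2) and for every $\lambda\ge0$,
$$\mathcal R\le2\mathcal O+C\,\frac{K(\log n)^N}{n}\ \text{ under (A)},\qquad \mathcal R\le2\mathcal O+C\Big(\frac Kn\Big)^{b}\ \text{ under (P}_\theta).$$

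(c) In the Haar case, under (A) and (E$\tau$), there is a constant $C_*$ such that, for every $K$,
$$\mathcal R\le2\mathcal O\qquad\text{whenever }\ \lambda^2\ge C_*\frac{(\log n)^{N+1+2/\tau}}{n}.$$

For the minimax results, fix an integer $\ell\ge0$. For $0\le r\le\ell+1$, let $\mathcal H_r$ consist of the continuous $f:\mathbb R^d\to[-L,L]$ with the following property: on each dyadic cube of side $2^{-j}$, $j\ge0$, some polynomial of degree at most $\ell$ is uniformly within $L2^{-jr}$ of $f$. These classes decrease as $r$ increases. By Taylor's theorem, $\mathcal H_r$ contains the Hölder ball of order $r$ and radius $cL$.

**Theorem 2 (adaptive upper bound).** There is an estimator $\hat m$, depending only on the data and on $\ell,L,\sigma$, with the following property. Let $0<r\le\ell+1$, $0<\gamma\le\infty$ and $M\ge1$. Suppose that $m\in\mathcal H_r$, that $\big\||X_s|\big\|_{L^\gamma}\le M$, that (E4) holds, and that (P$_\theta$) or (B$_\theta$) holds. Then
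$$\mathbb E\|\hat m-m\|^2\le C\big(n^{-2r/(2r+d)}+n^{-\kappa}\big).$$

**Theorem 3 (lower bounds).** Let $I$ be a cube, let $\varsigma=1$, and let the errors be independent $\mathcal N(0,\sigma^2)$. Consider stationary designs such that, for all disjoint $U,V\subset\mathbb Z^N$,
$$\beta(\sigma(X_U),\sigma(X_V))\le\min(|U|,|V|)\operatorname{dist}(U,V)^{-\theta}. \tag{2}$$
These designs satisfy (B$_\theta$), and also (P$_\theta$) if $\theta>N$.

(a) Over $m\in\mathcal H_r$ and such designs with $\big\||X_s|\big\|_{L^\gamma}\le1$, every estimator has worst-case risk at least $c\,(n^{-2r/(2r+d)}+n^{-\kappa})$.

(b) In the Haar case with $K\le n$, over such designs and $m\in\mathcal F$ with $|m|\le L$, every estimator has worst-case risk at least $c(K/n)^b$. With (A) in place of (2), the bound is $c(K/n)\log^N(en/K)$.

For $N=1$, the bounds under (2) also hold for stationary sequences whose usual past–future coefficients satisfy $\beta(k)\le k^{-\theta}$.

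**Consequences.**

1. Stone's rate is attainable over these classes **if and only if**
$$\frac N\theta+\frac d\gamma\le\frac d{2r}.$$

2. Under the hypotheses of [13], $\theta$ may be taken arbitrarily large. So for $\gamma>2r$ the minimax rate is exactly of order $n^{-2r/(2r+d)}$, and it is attained adaptively. For example, take $N=d=\tau=2$, $r=1$ and a bounded design. Then [13, Corollary 3.4] gives $n^{-1/9}$ up to logarithms, while Theorem 2 gives $n^{-1/2}$.

3. The original estimator is itself adaptive and nearly optimal. Suppose the design lies in a fixed Haar domain. Use Theorem 1(c) with the smallest allowed $\lambda$ and $2^{j_1}\ge n$. Uniform partitions give Stone's rate up to logarithms, simultaneously for all Hölder exponents $r\le1$.

4. If $\lambda=0$ and $m\in\mathcal F$, then $\mathcal O=0$. Hence the remainders in Theorem 1(b) are optimal for any estimator: the second for all $K\le n$, and the first for $K\le n^{1-\eta}$ with fixed $\eta>0$.

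The last statement concerns our mixing conditions. I do not claim that logarithms are necessary under the stronger mixing condition of [13]. Nor do I claim optimality of the factor $\log(2K)$ in Theorem 1(a) or of the logarithmic power in Theorem 1(c).

**Quoted tools.** Besides the Azuma–Hoeffding inequality, we use the following.

- *Ibragimov's inequality* (see [18]). We have $|\operatorname{Cov}(U,V)|\le4\alpha(\sigma(U),\sigma(V))\|U\|_\infty\|V\|_\infty$. Consequently $\mathbb E|\mathbb E[U|\mathcal G]-\mathbb EU|\le4\alpha(\sigma(U),\mathcal G)\|U\|_\infty$.
- *Berbee's coupling* [3]. Suppose each term of a finite sequence has $\beta$-coefficient at most $\beta_*$ with its predecessors. On an enlarged space there is an independent sequence with the same marginals, each term of which differs from the original with probability at most $\beta_*$.
- *The matrix Freedman inequality* [20]. For symmetric $D\times D$ martingale differences $G_t$ with $\|G_t\|_{\rm op}\le1$,
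$$\mathbb P\Big(\Big\|\sum G_t\Big\|_{\rm op}\ge x,\ \Big\|\sum\mathbb E_{t-1}G_t^2\Big\|_{\rm op}\le v\Big)\le2D\exp\Big(-\frac{x^2}{2v+2x/3}\Big).$$

## 3. Sampling inequalities

The proof of (1) compares $\|\cdot\|$ with $\|\cdot\|_n$ by a union bound over exponentially many functions. We instead reduce the comparison to the mean of a bounded matrix-valued function. The construction is a regularized M-estimator of scatter in the sense of Maronna [17]. It is related to the downweighting of high-leverage points in [5].

**Lemma 4.** Let $V$ be spanned by $\phi_1,\dots,\phi_D\in L^2(\mu)$. Let $p>0$ and $c_D=1/(4\sqrt D)$. Consider two statements about a probability measure $\nu$:

(I) $\mu\min(f^2,1)\le\frac43\nu f^2+Dp$ for all $f\in V$.

(II) If $f\in V$ and $\mu(|f|>1)>Dp$, then $\nu(|f|>c_D)\ge p/4$.

For each statement there are $D\times D$ matrix functions $W_\eta$, $\eta\in\{1,\frac12,\frac13,\dots\}$, not depending on $\nu$, with the following properties. They vanish where $\phi=(\phi_1,\dots,\phi_D)^T$ vanishes, and
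$$W_\eta\succeq0,\qquad \operatorname{tr}W_\eta\le1,\qquad \mu W_\eta\preceq p\,\mathrm{Id}. \tag{3}$$
The statement holds whenever $\|(\nu-\mu)W_\eta\|_{\rm op}\le p/4$ for infinitely many $\eta$.

*Proof.* Take $\psi(t)=\min(t,1)$ for (I), and $\psi(t)=\min((t-1)_+,1)$ for (II). Put $\Psi(t)=\int_0^t\psi(y)\,dy/y$. Then $\Psi$ is $C^1$ and $0\le\Psi'\le1$. On positive definite matrices consider
$$H\longmapsto\mu\Psi(\phi^TH\phi)+\eta\operatorname{tr}H-p\log\det H .$$
This function is $C^1$. It tends to infinity if an eigenvalue of $H$ tends to $0$ or $\infty$. So it has a minimizer $H$, at which
$$\mu\big[\Psi'(\phi^TH\phi)\phi\phi^T\big]+\eta\,\mathrm{Id}=pH^{-1}.$$
Set $v=H^{1/2}\phi$ and $W=W_\eta=\Psi'(|v|_2^2)vv^T$. Then
$$\operatorname{tr}W=\psi(|v|_2^2),\qquad\mu W=p\,\mathrm{Id}-\eta H .$$
This gives (3), and also $\mu\psi(|v|_2^2)\le Dp$.

Fix $f=a\cdot\phi$ and write $f=w\cdot v$ with $w=H^{-1/2}a$. If $\|(\nu-\mu)W\|_{\rm op}\le p/4$, then
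$$\nu(w^TWw)\ge\tfrac34p|w|_2^2-\eta|a|_2^2. \tag{4}$$

For (I), we have $w^TWw\le f^2$, with equality where $|v|_2\le1$. Also $\mu(|v|_2>1)\le Dp$. Therefore
$$\mu\min(f^2,1)\le p|w|_2^2+Dp\le\tfrac43\big(\nu f^2+\eta|a|_2^2\big)+Dp .$$
Let $\eta\to0$ along the admissible values.

For (II), we have $\mu(|v|_2^2\ge2)\le Dp<\mu(|f|>1)$. So some point has $|v|_2^2<2$ and $|f|>1$, which forces $|w|_2^2>1/2$. Choose an admissible $\eta$ with $2\eta|a|_2^2\le p/4$. Put $g=f^2/(|w|_2^2|v|_2^2)\in[0,1]$, with $g=0$ where $v=0$. Writing $\psi$ for $\psi(|v|_2^2)$, we have
$$\nu(\psi g)\ge p/2\ \text{ by (4)},\qquad\nu\psi=\operatorname{tr}\nu W\le2Dp .$$
The set $\{g\le1/(8D)\}$ contributes at most $p/4$ to $\nu(\psi g)$. Hence $\nu(\psi>0,\ g>1/(8D))\ge p/4$. On this set $|v|_2>1$, so $f^2>1/(16D)$. ∎

Call $\nu$ *$p$-good* for $V$ if the condition at the end of the lemma holds, and *$p$-bad* otherwise. For random $\nu$, Fatou's lemma gives
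$$\mathbb P(\nu\text{ is }p\text{-bad})\le\liminf_{\eta\to0}\mathbb P\big(\|(\nu-\mu)W_\eta\|_{\rm op}>p/4\big). \tag{5}$$

**Proposition 5.** Let $A_1,\dots,A_K$ be disjoint Borel sets. Let $V_i$ be spanned by $D$ functions in $L^2(\mu)$ that vanish off $A_i$. There is an $X$-measurable $\Delta\ge0$ such that, for all $f\in V_1+\dots+V_K$,
$$\mu\min(f^2,1)\le\tfrac43\mu_nf^2+\Delta, \tag{6}$$
$$\mu(|f|>1)\le8D\,\mu_n(|f|>c_D)+\Delta, \tag{7}$$
and
$$\mathbb E\Delta\le C\,\frac{KD\log(2D)(\log n)^N}{n}\ \text{ under (A)},\qquad \mathbb E\Delta\le C_D\Big(\frac Kn\Big)^b\ \text{ under (P}_\theta).$$
Under (B$_\theta$), the second bound holds if only (7) is required. Here $C_D$ may depend on $D$.

*Proof.* It suffices to treat (6) and (7) separately and add the two variables $\Delta$. Since $\Delta=1$ always works, we may assume $K,D\le n$.

*Step 1: a deterministic bound.* Fix $p_0>0$ and put $p_h=2^hp_0$. Define
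$$\Delta_i(\nu)=Dp_0+\sum_{h\ge0:\ Dp_h<1}2Dp_h\,\mathbf 1\{\nu\text{ is }p_h\text{-bad for }V_i\},\qquad\Delta(\nu)=\sum_i\Delta_i(\nu).$$
We claim that (6) and (7) hold with $\nu$ and $\Delta(\nu)$ in place of $\mu_n$ and $\Delta$. By disjointness, it suffices to prove them for $f\in V_i$ with $\Delta_i(\nu)$.

For (6), take the first $h$ at which $\nu$ is $p_h$-good or $Dp_h\ge1$. Statement (I) holds at this level, and $Dp_h\le\Delta_i(\nu)$.

For (7), we may assume $\mu(|f|>1)\in(Dp_h,2Dp_h]$ for some $h\ge0$. If $\nu$ is $p_h$-bad, this mass is at most $\Delta_i(\nu)$. Otherwise (II) bounds it by $8D\,\nu(|f|>c_D)$.

*Step 2: condition (P$_\theta$).* We use Rio's device of random signs [18, Chapter 1]. Fix $p$, $\eta$ and a matrix entry, and let $h_i$ be that entry of the matrix $W_\eta$ for $V_i$. For any signs, $h=\sum_i\pm h_i$ satisfies $|h|\le1$ and $\mu|h|\le x:=KDp$. Therefore
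$$\operatorname{Var}(\mu_nh)\le\frac1{n^2}\sum_{s,t}\min\big(1,\,2x,\,4c_0|s-t|^{-\theta}\big)\le\frac Cn\,x^{1-N/\theta}.$$
Averaging over the signs gives the same bound for $\sum_i\operatorname{Var}(\mu_nh_i)$. Chebyshev's inequality for the Frobenius norm and (5) yield
$$\sum_i\mathbb P(\mu_n\text{ is }p\text{-bad for }V_i)\le\frac{C_D(Kp)^{1-N/\theta}}{np^2}.$$
Summing over the levels $p_h$ gives
$$\mathbb E\Delta(\mu_n)\le DKp_0+C_D(K/n)(Kp_0)^{-N/\theta}.$$
Choose $Kp_0=(K/n)^b$.

*Step 3: an almost independent sequence.* Let $X^1,\dots,X^q$ have law $\mu$ and empirical law $\nu$. Suppose each term has $\alpha$-coefficient at most $\alpha_*$ with its predecessors. For $W$ satisfying (3), put
$$G_t=W(X^t)-\mathbb E_{t-1}W(X^t),\qquad R_t=\mathbb E_{t-1}W(X^t)-\mu W .$$
Ibragimov's inequality, applied to each entry, gives $\mathbb E\|R_t\|_{\rm op}\le4D^2\alpha_*$. So $\sum_t\|R_t\|_{\rm op}\le1$ outside an event of probability at most $4qD^2\alpha_*$.

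Since $0\preceq W\preceq\mathrm{Id}$, we have $\|G_t\|_{\rm op}\le1$ and $\mathbb E_{t-1}G_t^2\preceq\mu W+R_t$. Suppose $qp\ge8$, and apply Freedman's inequality with $x=qp/8$ and $v=9qp/8$. As $q(\nu-\mu)W=\sum_t(G_t+R_t)$, inequality (5) gives
$$\mathbb P(\nu\text{ is }p\text{-bad})\le2De^{-qp/150}+4qD^2\alpha_*. \tag{8}$$
Take $p_0=150\log(2D)/q$. The series $\sum_h2^h(2D)^{1-2^h}$ is bounded by an absolute constant, so
$$\mathbb E\Delta(\nu)\le CKD\log(2D)/q+16KqD^2\alpha_*. \tag{9}$$

*Step 4: condition (A).* Choose an integer $1\le k\le C\log n$ with $c_0e^{-c_1k}\le n^{-4}$. Split $I$ into its nonempty residue classes modulo $k\mathbb Z^N$. There are at most $\min(k^N,n)$ of them. Let class $z$ have size $n_z$ and empirical law $\nu_z$. In lexicographic order, each class satisfies Step 3 with $\alpha_*=n^{-4}$.

Average the inequalities of Step 1 with weights $n_z/n$. This proves (6) and (7) with $\Delta=\sum_z(n_z/n)\Delta(\nu_z)$, and (9) gives the stated bound.

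*Step 5: condition (B$_\theta$).* Use the residue classes for $k=\lceil(n/K)^{1/(N+\theta)}\rceil$. Couple each class with an independent sample $(X_s^*)$ such that $\mathbb P(X_s^*\ne X_s)\le c_0k^{-\theta}$. Let $\nu_z^*$ be its empirical law. Then (7) holds with
$$\Delta=\sum_z\frac{n_z}n\Delta(\nu_z^*)+\frac{8D}n\sum_s\mathbf 1\{X_s^*\ne X_s\}.$$
By (9) with $\alpha_*=0$, we have $\mathbb E\Delta\le C_D(Kk^N/n+k^{-\theta})\le C_D(K/n)^b$. Integrating out the auxiliary randomness makes $\Delta$ a function of $X$. ∎

We also need a high-probability form under (A), for a single space $V$ with $D=2$. In each class of Step 4, apply (8) with $p=750(\log n)/n_z$. Then take a union bound and average statement (I). With probability at least $1-20n^{-3}$,
$$\mu\min(f^2,1)\le\tfrac43\|f\|_n^2+\omega\quad\text{for all }f\in V,\qquad\omega:=\frac{1500\,k^N\log n}{n}. \tag{10}$$

## 4. Proof of Theorem 1

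Put $a_j=\mu_n(mf_j)$, $z_j=\hat a_j-a_j$, and
$$\mathcal O_n=\Big\|m-\sum_ja_jf_j\Big\|_n^2+\sum_j\min(a_j^2,\lambda^2).$$
If $f$ is a combination of at most $u$ of the $f_j$ in $L^2(\mu_n)$, then $\mathcal O_n\le\|f-m\|_n^2+\lambda^2u$. Hence $\mathbb E\mathcal O_n\le\mathcal O$ for both definitions of $\mathcal O$.

Given $X$, each $z_j$ has the form $\sum_sw_s\varepsilon_s$ with $|w|_2\le n^{-1/2}$. There are at most $\min(K,n)$ indices $j$. Finally, pointwise,
$$(\hat m_\lambda-m)^2\le\min\big((m_\lambda-m)^2,\,4L^2\big). \tag{11}$$

**Parts (a) and (b).** Whether or not coefficient $j$ is kept, its error is at most $\min(|a_j|,\lambda)+|z_j|$. By (E2), $\mathbb E[z_j^2|X]\le\sigma^2/n$. Using $(x+y)^2\le\frac32x^2+3y^2$, we get
$$\mathbb E\|m_\lambda-m\|_n^2\le\tfrac32\mathcal O+3\sigma^2\min(K/n,1).$$

We apply (6) to $(m_\lambda-m)/(2L)$, including $m$ itself among the spanning functions.

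- For (a), use the single set $\mathbb R^d$ and the space $\operatorname{span}(g_1,\dots,g_K,m)$, so that $D=K+1$.
- For (b), let the $A_i$ be the $K$ cells and the complement of the domain. Use $V_i=\operatorname{span}(\mathbf 1_{A_i},m\mathbf 1_{A_i})$, so that $D=2$.

By (11), $\mathcal R\le2\mathcal O+4\sigma^2\min(K/n,1)+4L^2\mathbb E\Delta$. Proposition 5 completes the proof.

**Part (c).**

*The noise.* Use the residue classes of Step 4. Choose $T=C(\log n)^{1/\tau}$ so that $\varepsilon'_s=\varepsilon_s\mathbf 1\{|\varepsilon_s|\le T\}$ satisfies $\mathbb E|\varepsilon_s-\varepsilon_s'|\le n^{-4}$. Let $\mathcal G_s$ be generated by the errors preceding $s$ in its class, and define $R_s$ by
$$\varepsilon_s=\big(\varepsilon'_s-\mathbb E[\varepsilon'_s|\mathcal G_s]\big)+R_s .$$
By Ibragimov's inequality, $\mathbb E|R_s|\le(2+4T)n^{-4}$. So $\sum_s|R_s|\le1$ with probability at least $1-C/n$.

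Within a class, the bracketed terms are martingale differences bounded by $2T$. Condition on $X$ and apply the Azuma–Hoeffding inequality. With probability at least $1-2n^{-3}$, their $w$-weighted sum over a class has absolute value at most
$$2T\sqrt{6\log n}\,\Big(\sum_{s\in\text{class}}w_s^2\Big)^{1/2}.$$
Take a union bound over the classes and the indices $j$, and sum over the classes by Cauchy–Schwarz. With probability at least $1-C/n$,
$$\max_j|z_j|\le n^{-1/2}\big(1+2T\sqrt{6k^N\log n}\big)\le\lambda/10,$$
provided $C_*$ is large.

On this event, kept coefficients have $|a_j|>0.9\lambda$ and discarded ones have $|a_j|\le1.1\lambda$. If $\hat u$ is the number kept, it follows that
$$\|m_\lambda-m\|_n^2\le1.21\,\mathcal O_n,\qquad\hat u\le2\mathcal O_n/\lambda^2. \tag{12}$$

*The design.* Order the cells depth first, and append the complement of the domain as a last cell. Call a union of consecutive cells an *interval*. Every dyadic cube in the construction is an interval. Each $f_j$ changes value at most $2^d+1$ times along this order. So $\mathbb R^d$ splits into at most $(2^d+1)\hat u+1$ intervals on which $m_\lambda$ is constant.

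Group the cells greedily into consecutive *pieces*: start with the next cell, and add further cells as long as the $\mu$-mass stays at most $\omega$. Two consecutive pieces have total mass greater than $\omega$. So there are at most $2/\omega+1\le n$ pieces. A piece with more than one cell has mass at most $\omega$. Hence every interval $S$ contains a possibly empty union $S'$ of consecutive pieces with $\mu(S\setminus S')\le2\omega$.

There are at most $n^2$ nonempty sets $S'$ of this kind, and they are deterministic. Apply (10) to each space $\operatorname{span}(\mathbf 1_{S'},m\mathbf 1_{S'})$. With probability at least $1-20/n$, for all intervals $S$ and all $y\in\mathbb R$,
$$\int_S\min\big((y-m)^2,4L^2\big)\,d\mu\le\frac43\int_S(y-m)^2\,d\mu_n+12L^2\omega .$$

Sum this over the intervals on which $m_\lambda$ is constant, and use (11) and (12). On the exceptional events the loss is at most $4L^2$. We obtain
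$$\mathcal R\le1.62\,\mathcal O+C\omega\,(\mathcal O/\lambda^2+1)+C/n .$$
Now $\mathcal O\ge\lambda^2$ and $1/n\le\omega\le C\lambda^2/C_*$. So $\mathcal R\le2\mathcal O$ for large $C_*$. ∎

## 5. Proof of Theorem 2

We first estimate $m$ at the design points by levelwise block thresholding (cf. [7, 10]). The resolution may be coarser in the tails of the design, in the spirit of [12]. We then pick the smoothest function compatible with this fit, by a rule of Lepski type [15].

Put $J=\lceil\log_2n\rceil$ and $\delta(\rho)=n^{-2\rho/(2\rho+d)}$.

### 5.1 The estimator

Let $S_0=[-1,1)^d$ and $S_l=[-2^l,2^l)^d\setminus[-2^{l-1},2^{l-1})^d$ for $1\le l\le J$. Let $S_\infty$ be the rest of $\mathbb R^d$.

For $0\le l,j\le J$, let $V_{l,j}$ consist of the functions that vanish off $S_l$ and are polynomials of degree at most $\ell$ on each dyadic cube of side $2^{-j}$. Put $V_{l,-1}=\{0\}$. Note that $\dim V_{l,j}\le C2^{(l+j)d}$.

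Identify a function $f$ with the vector $(f(X_s))_{s\in I}$. Let $\Pi_{l,j}$ be the orthogonal projection of $\mathbb R^I$ onto $V_{l,j}$. The projections $Q_{l,j}=\Pi_{l,j}-\Pi_{l,j-1}$ have mutually orthogonal ranges. Define
$$t_{l,j}^2=\frac{2\sigma^2\operatorname{rank}Q_{l,j}}n,\qquad\tilde m=\sum_{l,j=0}^JQ_{l,j}Y\;\mathbf 1\{\|Q_{l,j}Y\|_n>2t_{l,j}\}.$$
Define also the observable, $X$-measurable quantity
$$e(\rho)=\delta(\rho)+L^2\mu_n(S_\infty)+18\sum_{l=0}^J\ \min_{-1\le j\le J}\Big\{L^24^{-\rho\max(j,0)}\mu_n(S_l)+\frac{2\sigma^2\dim V_{l,j}}n\Big\}.$$

Let $\mathbb G=\{0,1/J,2/J,\dots,\ell+1\}$. *Accept* $\rho\in\mathbb G$ if some $f\in\mathcal H_\rho$ satisfies $\|f-\tilde m\|_n^2<2e(\rho)$. Let $\hat\rho$ be the largest accepted value, and let $\hat m$ be a corresponding $f$. If nothing is accepted, put $\hat m=0$.

The choice can be made measurably. Take the first suitable element of a fixed countable subset of $\mathcal H_{\hat\rho}$ that is dense for locally uniform convergence.

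### 5.2 The error at the design points

We claim that there is $Z\ge0$ such that
$$\|\tilde m-m\|_n^2\le e(\rho)+Z\quad\text{for all }0\le\rho\le r,\qquad\mathbb E[Z|X]\le CJ^2/n. \tag{13}$$

Fix a block $Q=Q_{l,j}$ of rank $q\ge1$. Put $t=t_{l,j}$, $a=\|Qm\|_n$ and $z=\|Q(Y-m)\|_n$. If the block is kept, its error is $z$, and $2t<a+z$. If it is discarded, its error is $a\le2t+z$. In both cases the error is at most $3\min(a,t)+2(z-t)_+$. Its square is therefore at most
$$18\min(a^2,t^2)+8(z^2-t^2)_+ .$$

Let $Z$ be the sum of the terms $8(z^2-t^2)_+$ over all blocks. On the shell $S_l$, bound $\min(a^2,t^2)$ by $t^2$ up to a level $j$, and by $a^2$ above it. Apart from $Z$, the shell contributes at most
$$18\big(\|m\mathbf 1_{S_l}-\Pi_{l,j}m\|_n^2+2\sigma^2\dim V_{l,j}/n\big).$$
Since $m\in\mathcal H_\rho$, the first part of (13) follows.

Given $X$, we have $nz^2=\varepsilon^TA\varepsilon$, where $A_{su}=\varsigma(X_s)Q_{su}\varsigma(X_u)$. Here $A\succeq0$, $\operatorname{tr}A\le q$ and $\|A\|_F^2\le q$. The covariance matrix $\Gamma$ of $\varepsilon$ has operator norm at most $\sigma^2$. Thus $\mathbb E[z^2|X]\le t^2/2$. By (E4) and Schur's test,
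$$\operatorname{Var}(nz^2|X)=2\operatorname{tr}(A\Gamma A\Gamma)+\sum_{s,s',u,u'} A_{ss'}A_{uu'}\operatorname{cum}(\varepsilon_s,\varepsilon_{s'},\varepsilon_u,\varepsilon_{u'})\le3\sigma^4q .$$
The inequality $(y-t^2/2)_+\le y^2/(2t^2)$ now gives
$$\mathbb E[(z^2-t^2)_+|X]\le\frac{\operatorname{Var}(z^2|X)}{2t^2}\le\frac{\sigma^2}n.$$
There are $(J+1)^2$ blocks, so (13) holds.

Next we show that
$$\mathbb Ee(r)\le C(\delta(r)+n^{-\kappa}). \tag{14}$$
Put $\mu_l=\mu(S_l)$. In the $l$-th minimum, take $j=-1$ if $n\mu_l\le2^{ld}$. Otherwise take $2^j\asymp(n\mu_l2^{-ld})^{1/(2r+d)}$. The expectation of that minimum is then at most
$$C\mu_l^{1-\zeta}(2^{ld}/n)^{\zeta}\qquad\text{for every }0\le\zeta\le2r/(2r+d).$$
For finite $\gamma$, the moment condition gives $\sum_l\mu_l2^{l\gamma}\le C$ and $\mu(S_\infty)\le Cn^{-\gamma}\le Cn^{-\kappa}$.

- If $2r<\gamma<\infty$, take $\zeta=2r/(2r+d)$. The sum over $l$ is at most $C\delta(r)\sum_l(\mu_l2^{2rl})^{1-\zeta}\le C\delta(r)$.
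- If $\gamma\le2r$, take $\zeta=\gamma/(\gamma+d)$, which exceeds $\kappa$. The sum is at most $Cn^{-\zeta}\sum_l(\mu_l2^{l\gamma})^{1-\zeta}\le CJn^{-\zeta}\le Cn^{-\kappa}$.
- If $\gamma=\infty$, use the first case with the moment of order $2r+1$. It also gives $\mu(S_\infty)\le C/n$.

This proves (14).

### 5.3 From the design points to $L^2(\mu)$

Let $D=\binom{\ell+d}{d}$. For each $j\ge0$ there is an $X$-measurable $\Delta_j$ with
$$\mu(|P|>1)\le8D\,\mu_n(|P|>c_D)+\Delta_j,\qquad\mathbb E\Delta_j\le C(2^{jd}/n)^\kappa. \tag{15}$$
The first inequality holds for all $P$ that are polynomials of degree at most $\ell$ on each dyadic cube of side $2^{-j}$.

To see this, put $y=2^{jd}/n$. If $y>1$, take $\Delta_j=1$. Otherwise apply (7) to the cubes in $[-R,R)^d$ and add the $\mu$-mass outside. For finite $\gamma$ this gives
$$\mathbb E\Delta_j\le C(R^dy)^b+CR^{-\gamma}.$$
Choose $R=\lceil y^{-b/(\gamma+db)}\rceil$, and note that $\kappa=b\gamma/(\gamma+db)$. For $\gamma=\infty$, take a fixed integer $R>M$.

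Define
$$\Lambda(\rho)=\min_{0\le h\le J}\Big\{4^{-\rho h}+\sum_{j=1}^h4^{-\rho j}\Delta_j\Big\}.$$
We claim that, simultaneously for all $0\le\rho\le\ell+1$ and all $f,g\in\mathcal H_\rho$,
$$\|f-g\|^2\le C\|f-g\|_n^2+C\Lambda(\rho). \tag{16}$$

Put $F=f-g$ and $u_j=2L2^{-j\rho}$. There is a piecewise polynomial $P$ of level $j$ with $|F-P|\le u_j$. For $u\ge u_j$, apply (15) to $c_DP/(2u)$:
$$\mu(|F|>3u/c_D)\le\mu(|P|>2u/c_D)\le8D\,\mu_n(|F|>u)+\Delta_j .$$
Integrate against $2u\,du$ over $[u_j,u_{j-1}]$ and sum over $1\le j\le h$. Since $|F|\le u_0$, we get
$$\frac{c_D^2}9\|F\|^2\le u_h^2+8D\|F\|_n^2+\sum_{j=1}^hu_{j-1}^2\Delta_j .$$
This proves (16).

To bound $\mathbb E\Lambda(\rho)$, take $h=\lfloor\log_2n/(2\rho+d)\rfloor$. Then $4^{-\rho h}\le C\delta(\rho)$ and $2^{hd}/n\le\delta(\rho)$. The numbers $4^{-\rho j}(2^{jd}/n)^\kappa$, $0\le j\le h$, form a geometric sequence. Its first term is $n^{-\kappa}$, and its last is at most $C\delta(\rho)^{1+\kappa}$. Therefore
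$$\mathbb E\Lambda(\rho)\le CJ(\delta(\rho)+n^{-\kappa})\ \text{ uniformly in }\rho,\qquad\mathbb E\Lambda(r)\le C(\delta(r)+n^{-\kappa}). \tag{17}$$
For the second bound, the geometric sum is at most $Cn^{-\kappa}$ if $2r>d\kappa$. Otherwise it is at most $CJ\delta(r)^{1+\kappa}\le C\delta(r)$.

### 5.4 Conclusion

Both $e$ and $\Lambda$ are nonincreasing in $\rho$. Lowering $\rho$ by at most $1/J$ multiplies each by at most $4$. By (13), if a grid point $\rho\le r$ is rejected, then
$$Z\ge e(\rho)\ge\delta(\rho). \tag{18}$$
Let $r_-$ be the largest grid point not exceeding $r$. There are three cases.

1. Suppose $\hat\rho\ge r_-$. Then $\hat m,m\in\mathcal H_{r_-}$ and $\|\hat m-m\|_n^2\le6e(r_-)+2Z$. By (16), the loss is at most $C(e(r)+\Lambda(r)+Z)$.
2. Suppose $\hat\rho<r_-$. Then $\rho=\hat\rho+1/J\le r$ is rejected, and $\hat m,m\in\mathcal H_{\hat\rho}$. By (18), $\|\hat m-m\|_n^2\le6e(\hat\rho)+2Z\le26Z$ and $\Lambda(\hat\rho)\le4Z\Lambda(\rho)/\delta(\rho)$. We again apply (16).
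3. Suppose nothing is accepted. Then $Z\ge\delta(0)=1$, and the loss is at most $L^2Z$.

In all cases,
$$\|\hat m-m\|^2\le C\Big(e(r)+\Lambda(r)+Z+Z\sum_{\rho\in\mathbb G,\ \rho\le r}\frac{\Lambda(\rho)}{\delta(\rho)}\Big).$$
By (13), (14) and (17), the first three terms have expectation at most $C(\delta(r)+n^{-\kappa})$. The sum in the last term is $X$-measurable. So by (13) and (17), the expectation of that term is at most
$$\frac{CJ^4}{n}\Big(1+\frac{n^{-\kappa}}{\delta(r)}\Big)=\frac{CJ^4}{n\,\delta(r)}\big(\delta(r)+n^{-\kappa}\big).$$
Since $n\delta(r)=n^{d/(2r+d)}$, the prefactor is bounded. ∎

## 6. Proof of Theorem 3

We construct a field in which rare design values occur in clusters.

**The field.** Fix distinct points $x_0,\dots,x_K$ and an integer $k\ge1$ with $y:=Kk^N/n\le1$. Let $(\xi_t)_{t\in\mathbb Z^N}$ be independent and identically distributed *seeds* in $\{0,\dots,K\}$, with
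$$\mathbb P(\xi_t=i)=\frac1{2^{N+1}n},\qquad1\le i\le K.$$
Scan the window $s+\{0,\dots,k-1\}^N$ in lexicographic order. Set $X_s=x_i$ if the first nonzero seed equals $i$, and $X_s=x_0$ if all seeds are zero. This field is stationary, and
$$2^{-N-2}y\le\mu(\{x_1,\dots,x_K\})\le y/4 .$$

**Mixing.** Let $\Xi$ be the family of seeds used by both $X_U$ and $X_V$. It is empty if $\operatorname{dist}(U,V)\ge k$, and it always has at most $k^N\min(|U|,|V|)$ members. Given $\Xi$, the families $X_U$ and $X_V$ are independent. Markov kernels contract total variation, so
$$\beta(\sigma(X_U),\sigma(X_V))\le\beta(\sigma(\Xi),\sigma(\Xi))\le2\,\mathbb P(\Xi\ne0)\le y\min(|U|,|V|)\,\mathbf 1\{\operatorname{dist}(U,V)<k\}.$$
For $N=1$, the past and the future share at most $k$ seeds. In that case the factor $\min(|U|,|V|)$ can be dropped.

**Risk.** Since $I$ is a cube and $k^N\le n$, the sample depends on at most $2^Nn$ seeds. So each $x_i$, $i\ge1$, is unobserved with probability at least $1/2$.

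Let $m(x_0)=0$ and $m(x_i)=\pm a$, with independent uniform signs. When $x_i$ is unobserved, its sign is independent of the data. Every estimator therefore has Bayes risk at least
$$\tfrac12a^2\mu(\{x_1,\dots,x_K\})\ge2^{-N-3}a^2y. \tag{19}$$

**Part (b).** Put one $x_i$ in each cell, put $x_0$ outside the domain, and take $a=L$.

With $k=\lfloor(n/K)^{1/(N+\theta)}\rfloor$ we have $y\le k^{-\theta}$, so (2) holds. Moreover
$$2^{-N}(K/n)^b\le y\le(K/n)^b. \tag{20}$$

For (A), take instead the largest $k$ with $k^Ne^{c_1(k-1)}\le n/K$. Then $y\le e^{-c_1(k-1)}$, so (A) holds, and $k\asymp\log(en/K)$. In both cases (19) gives the claim.

**Part (a).** The term $n^{-2r/(2r+d)}$ is the classical lower bound over Hölder balls, for independent uniform design on $[0,1]^d$ and Gaussian errors; see [19] and [8, Theorem 3.2].

For the other term, put $R=\lfloor n^{b/(\gamma+db)}\rfloor$, with $R=1$ if $\gamma=\infty$. Take $x_0=0$ and $\{x_1,\dots,x_K\}=\{1,\dots,R\}^d$, so that $K=R^d\le n$. Choose $k$ as for (20).

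For $\gamma=\infty$ we have $|X_s|\le1$. For finite $\gamma$,
$$\mathbb E|X_s|^\gamma\le yR^\gamma\le R^{\gamma+db}n^{-b}\le1 .$$
Let $\chi$ be smooth and supported in $\{|x|<1/2\}$, with $\chi(0)=1$. For a small constant $a>0$, all the functions $\sum_i\pm a\chi(\cdot-x_i)$ lie in $\mathcal H_r$. By (19) and (20), the worst-case risk is at least $c(R^d/n)^b\ge c'n^{-\kappa}$. ∎
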